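\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amscd}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remn}[lem]{Remark}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainprop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\check{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Acyclic compacta in 4--space]{Acyclic 2--dimensional compacta quasi-embed in 4--space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact metric space \emph{quasi-embeds} in $\R^m$ if it admits maps to $\R^m$ with arbitrarily small point inverses. For $d\geq 3$ the Whitney trick shows that a $d$--dimensional compactum with trivial top \v{C}ech cohomology quasi-embeds in $\R^{2d}$. This paper proves the same statement for $d=2$, where the Whitney trick fails. In particular, every 2--dimensional compact absolute retract quasi-embeds in $\R^4$, which settles the approximate form of Borsuk's embedding problem in the remaining dimension. It suffices to assume that the exterior square of the second cohomology group vanishes. In place of Whitney moves, the proof uses finer and finer nerves to push loops down the lower central series of a complement, until finger moves between nearby parts of the space make them null-homotopic.
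\end{abstract}

\maketitle

\section{Introduction}

Every $d$--dimensional compactum (compact metric space) embeds in $\R^{2d+1}$, and it is an old question whether one dimension can be saved when the space has no top-dimensional cohomology. For polyhedra the answer is yes. When $d\geq 3$ this comes from van Kampen's obstruction and the Whitney trick. When $d=2$ it is a theorem of Kranjc \cite{K1,K2}, who used Freedman's disk embedding theorem to show that a finite 2--complex with cyclic second cohomology embeds topologically in $\R^4$.

For general compacta the answer is no: there are contractible $d$--dimensional compacta which do not embed in $\R^{2d}$ \cite{RSS}. What one can hope for is an approximate embedding. A map is an \emph{$\eps$--map} if all its point inverses have diameter less than $\eps$, and a compactum \emph{quasi-embeds} in $\R^m$ if it admits an $\eps$--map to $\R^m$ for every $\eps>0$. If $\dim X=d\geq 3$ and the \v{C}ech group $\cH^d(X;\Z)$ is zero, then $X$ quasi-embeds in $\R^{2d}$ by the classical argument. The van Kampen obstruction of the nerve of a cover dies in the nerve of a finer cover, and Whitney moves then remove the unwanted double points.

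The second step is not available when $d=2$. Freedman, Krushkal and Teichner \cite{FKT} showed that the van Kampen obstruction is incomplete for embeddings of 2--complexes in $\R^4$, and Avvakumov, Mabillard, Skopenkov and Wagner \cite{AMSW} showed that it is incomplete even if one only asks that disjoint simplices have disjoint images. Our main result is that the conclusion nevertheless holds, and under a weaker hypothesis:

\begin{thm}\label{main-thm}
Let $X$ be a compactum of dimension at most $2$. If
\[
\Lambda^2\cH^2(X;\Z)=0,
\]
then $X$ quasi-embeds in $\R^4$.
\end{thm}

The exterior square $\Lambda^2A$ vanishes if the abelian group $A$ is trivial, cyclic or locally cyclic, and also if $A$ is a divisible torsion group. The proof of Theorem~\ref{main-thm} is a finite piecewise linear construction. It does not use Freedman's theorem.

\subsection*{Towers of colored complexes}
Theorem~\ref{main-thm} is deduced from a statement about finite complexes, Theorem~\ref{tower-thm} in Section~\ref{sec:towers}. Cover $X$ by $n$ small open sets and regard these as $n$ colors. The nerves of all finer covers inherit the colors, and only simplices with no color in common have to be kept apart.

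Suppose that a triangle has zero algebraic intersection with all the triangles that it should avoid. Then its boundary is a product of commutators in their complement. The hypothesis on $\cH^2(X)$ implies that passing to a sufficiently fine nerve moves this loop one step down the lower central series. The nerves grow, but the number of colors does not. After $n-1$ steps the loop is a product of commutators of length $n+1$, and in each of these some color occurs twice. Such a commutator is killed by finger moves between triangles sharing a color, and these moves do no harm.

\subsection*{Absolute retracts and Borsuk's problem}
Borsuk asked whether every $d$--dimensional compact absolute retract embeds in $\R^{2d}$. We refer to Melikhov and Shchepin \cite{MS} for this problem; for $d>3$ they obtain an embedding under an additional hypothesis on local cohomology. The approximate form of the problem asks for a quasi-embedding. It has a positive answer for $d=1$, since dendrites are planar, and for $d\geq 3$ by the argument recalled above. To our knowledge the case $d=2$ has been open.

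\begin{cor}\label{cor:AR}
Every 2--dimensional compact absolute retract quasi-embeds in $\R^4$. So does every contractible or cell-like compactum of dimension $2$.
\end{cor}

Corollary~\ref{cor:AR} does not produce embeddings, so it does not answer Borsuk's original question. Nor does it decide whether every finite contractible 2--complex embeds \emph{piecewise linearly} in $\R^4$, a problem which goes back to Curtis \cite{Cu} (see also \cite{AB}).

\subsection*{Products of curves}
A \emph{curve} will mean a compactum of dimension at most $1$.

\begin{cor}\label{cor:curves}
If $Y$ and $Z$ are curves and $\cH^1(Y;\Z)=0$, then $Y\times Z$ quasi-embeds in $\R^4$.
\end{cor}

One might try to prove Theorem~\ref{main-thm} by approximating $X$ with polyhedra to which Kranjc's theorem applies. Products of curves show that this cannot work, even if $X$ is \emph{acyclic}, meaning that it has the \v{C}ech cohomology of a point.

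\begin{mainprop}\label{prop:example}
For every $m$ there are an acyclic 2--dimensional compactum $X$ and an $\eps>0$ with the following property. If $X$ admits an $\eps$--map to a finite complex $Q$ of dimension at most $2$, then $H^2(Q;\Z)$ cannot be generated by $m$ elements.
\end{mainprop}

\subsection*{Related work}
The effect of a finger move on the fundamental group of a complement is due to Casson \cite{Ca}. The nilpotency forced by a repeated color is Milnor's observation about link groups \cite{Mi}. The two have been combined for surfaces in 4--manifolds by Freedman and Lin \cite{FL} and by Freedman and Teichner \cite{FT}, and Lemma~\ref{finger-lem} below is a version for 2--complexes of this technique; compare also the grope lemma in \cite{KT}.

For compacta, the closest earlier result in dimension four is the theorem of Spie\.{z} \cite{Sp} and of Dranishnikov, Repov\v{s} and Shchepin \cite{DRS} that embeddings are dense among the maps $X\to\R^4$ when $\dim (X\times X)<4$. The idea of applying Casson's finger moves to the polyhedra approximating a compactum comes from that work. Its hypothesis is a local one, which already fails for a disk. The hypothesis of Theorem~\ref{main-thm} is global, and accordingly the maps constructed here are not close to any prescribed map.

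\subsection*{Outline}
Section~\ref{sec:colored} introduces colored complexes and the separation conditions on their maps. Section~\ref{sec:complements} contains two lemmas on the fundamental group of the complement of a 2--complex in $\R^4$, which are combined in Section~\ref{sec:towers} to prove Theorem~\ref{tower-thm}. Theorem~\ref{main-thm} is proved in Section~\ref{sec:main-proof}, the two corollaries in Section~\ref{sec:cors}, and Proposition~\ref{prop:example} in Section~\ref{sec:example}.

\subsection*{Conventions}
A \emph{complex} is a finite simplicial complex of dimension at most $2$, identified with its underlying space. Simplices are closed and carry arbitrary fixed orientations, and 2--simplices are called \emph{triangles}. The cochain dual to a simplex $s$ is written $s^*$. Coefficients are integers unless others are shown. For an abelian group $A$, the group $\Lambda^2A$ is the quotient of $A\otimes A$ by the subgroup generated by all $a\otimes a$. The lower central series of a group $G$ is $\gamma_1G=G$, $\gamma_{k+1}G=[\gamma_kG,G]$. Since these subgroups are normal, it makes sense to say that an unbased loop in a path-connected space lies in $\gamma_k\pi_1$.

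\section{Colored complexes}\label{sec:colored}

Fix an integer $n\geq 1$ throughout Sections~\ref{sec:colored}--\ref{sec:towers}.

\subsection{Colors and distant simplices}

\begin{defi}
A \emph{colored complex} is a complex $P$ in which every vertex has been given a \emph{color} from $\{1,\dots,n\}$. Adjacent vertices may have the same color. The \emph{color set} $c(s)$ of a simplex $s$ is the set of colors of its vertices. Simplices $s$ and $t$ are \emph{distant} if $c(s)\cap c(t)=\emptyset$. A \emph{morphism} $q\colon P'\to P$ is a simplicial map which preserves the colors of vertices.
\end{defi}

A morphism may collapse simplices, but always $c(q(s))=c(s)$. So two simplices are distant if and only if their images are. Distant simplices are disjoint. The number of possible color sets is
\[
r(n)=n+\binom n2+\binom n3 .
\]

\subsection{Separating maps}
Let $f\colon P\to\R^4$ be continuous, and let $s$ and $t$ be triangles with $f(\partial s)\cap f(t)=f(s)\cap f(\partial t)=\emptyset$. The \emph{intersection number} $f(s)\cdot f(t)$ is the degree of
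\[
\partial(s\times t)\longrightarrow S^3,\qquad (x,y)\longmapsto \frac{f(x)-f(y)}{|f(x)-f(y)|}.
\]
It is symmetric in $s$ and $t$. If the images are transverse, it is the signed count of their intersection points.

\begin{defi}
Let $P$ be a colored complex and $f\colon P\to\R^4$ a continuous map.
\begin{enumerate}
\item $f$ is \emph{separating} if $f(s)\cap f(t)=\emptyset$ for all distant simplices $s,t$.
\item $f$ is \emph{algebraically separating} if $f(s)\cap f(t)=\emptyset$ for all distant $s,t$ with $\dim s+\dim t\leq 3$, and $f(s)\cdot f(t)=0$ for all distant triangles $s,t$.
\item $f$ \emph{clears} a color set $I$ if $f(s)\cap f(t)=\emptyset$ for all distant $s,t$ with $c(s)=I$.
\end{enumerate}
\end{defi}

Thus $f$ is separating exactly when it clears all $r(n)$ color sets. If all vertices have different colors, then (1) and (2) are the almost embeddings and $\Z$--almost embeddings of \cite{AMSW}.

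\begin{lem}\label{stable-lem}
Let $q\colon P'\to P$ be a morphism and let $f\colon P\to\R^4$ be algebraically separating. Then every map $P'\to\R^4$ sufficiently close to $f\circ q$ is algebraically separating and clears all the color sets that $f$ clears.
\end{lem}

\begin{proof}
Consider first $f\circ q$ itself. The disjointness conditions are inherited from $f$, since $q$ preserves color sets and does not raise dimensions. Let $s,t$ be distant triangles of $P'$. If $q$ collapses one of them, then $fq(s)$ and $fq(t)$ are disjoint. Otherwise their intersection number is, up to sign, that of the distant triangles $q(s)$ and $q(t)$, which is zero. Finally, disjointness of compact sets and degrees of maps are unchanged by small perturbations.
\end{proof}

\subsection{Generic maps and meridians}\label{generic-subsec}
A piecewise linear (PL) map $f\colon P\to\R^4$ is \emph{generic} if it is injective except for finitely many double points, and at each of these two linear sheets from the interiors of triangles cross transversely. Every continuous map can be approximated by generic ones: subdivide finely, put the images of the new vertices in general position, and extend linearly. The restriction of a generic map to a subcomplex is generic.

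Let $f$ be generic. Its image is obtained from $P$ by identifying finitely many pairs of points, so
\begin{equation}\label{image-eq}
f^*\colon H^2(f(P))\longrightarrow H^2(P)\quad\text{is an isomorphism.}
\end{equation}
The complement $\R^4\setminus f(P)$ is connected. A \emph{meridian} of a triangle $t$ is the boundary of a small normal disk at an interior point of $f(t)$ which is not a double point and near which $f$ is linear. Any two compatibly oriented meridians of $t$ are freely homotopic in the complement. Indeed, one can be slid to the other along a path in the interior of $t$ which avoids the double points and the finitely many points where $f$ is not locally flat.

An element of $\pi_1(\R^4\setminus f(P))$ obtained by joining a meridian of $t$ to the basepoint by any path is also called a meridian of $t$. The meridians of all the triangles generate this group, because every loop bounds a disk in $\R^4$ which is in general position with respect to $f(P)$.

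\section{Complements in 4--space}\label{sec:complements}

This section gives two ways of simplifying a loop in the complement of a 2--complex. The first replaces the complex by one which maps to it. The second adds double points.

\subsection{Descending the lower central series}
A simplicial map $q\colon C'\to C$ will be called \emph{$\Lambda^2$--trivial} if the induced homomorphism
\[
\Lambda^2q^*\colon \Lambda^2H^2(C)\longrightarrow\Lambda^2H^2(C')
\]
is zero.

\begin{lem}\label{descent-lem}
Let $g\colon C\to\R^4$ be generic and let $q\colon C'\to C$ be $\Lambda^2$--trivial. Suppose that finitely many loops lie in $\gamma_k\pi_1(\R^4\setminus g(C))$, where $k\geq2$. Then for every generic $g'\colon C'\to\R^4$ sufficiently close to $g\circ q$, these loops miss $g'(C')$ and lie in $\gamma_{k+1}\pi_1(\R^4\setminus g'(C'))$.
\end{lem}

\begin{proof}
Choose a compact regular neighborhood $U$ of $g(C)$ which misses the loops. The inclusion $\R^4\setminus U\subset\R^4\setminus g(C)$ is a homotopy equivalence, so the loops lie in $\gamma_kG$, where $G=\pi_1(\R^4\setminus U)$. Take $g'$ so close to $g\circ q$ that the linear homotopy between them stays in $U$. Let
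\[
\varphi\colon G\longrightarrow G'=\pi_1(\R^4\setminus g'(C'))
\]
be induced by inclusion. Alexander duality and \eqref{image-eq} give a diagram
\[
\begin{CD}
H_1(\R^4\setminus U) @>{\cong}>> H^2(U) @>{g^*}>{\cong}> H^2(C)\\
@V{\varphi_{\mathrm{ab}}}VV @VVV @VV{q^*}V\\
H_1(\R^4\setminus g'(C')) @>{\cong}>> H^2(g'(C')) @>{(g')^*}>{\cong}> H^2(C')
\end{CD}
\]
whose middle vertical arrow is restriction. The left square commutes by naturality of duality, and the right square commutes because $g'\simeq g\circ q$ in $U$. Hence $\Lambda^2\varphi_{\mathrm{ab}}=0$.

For any group $G$, the commutator defines a natural surjection $\Lambda^2G_{\mathrm{ab}}\to\gamma_2G/\gamma_3G$. It follows that $\varphi(\gamma_2G)\subset\gamma_3G'$. If $\varphi(\gamma_jG)\subset\gamma_{j+1}G'$, then
\[
\varphi(\gamma_{j+1}G)\subset[\gamma_{j+1}G',G']=\gamma_{j+2}G'.
\]
So $\varphi(\gamma_kG)\subset\gamma_{k+1}G'$ for all $k\geq 2$.
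\end{proof}

\subsection{Finger moves}\label{finger-subsec}
We recall Casson's construction (\cite{Ca}; see also 1.5 of \cite{FQ}). Let $f\colon P\to\R^4$ be generic, let $C\subset P$ be a subcomplex, and put $G=\pi_1(\R^4\setminus f(C))$. Let $x,y\in G$ be meridians of triangles $s,t$ of $C$, where possibly $s=t$.

The two basing paths together give a path from $f(s)$ to $f(t)$. By general position we may take it to be an embedded arc $\alpha$ whose interior misses all of $f(P)$. Let $B$ be a regular neighborhood of $\alpha$ which meets $f(P)$ only in two small disks at the ends. The \emph{finger move} along $\alpha$ pushes the first disk along $\alpha$ and through the second, staying inside $B$. The result is a generic map $\bar f$ with two new double points, both between $s$ and $t$.

Since $\alpha$ has codimension three, the space $\R^4\setminus(f(C)\cup B)$ still has fundamental group $G$. Its inclusion into $\R^4\setminus\bar f(C)$ gives a homomorphism
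\[
G\longrightarrow\pi_1(\R^4\setminus\bar f(C)).
\]
This homomorphism takes meridians of a triangle to meridians of the same triangle. It kills $[x,y]$, because the images of $x$ and $y$ are carried by the two factor circles of the linking torus of a new double point.

\begin{lem}\label{finger-lem}
Let $P$ be a colored complex, $C\subset P$ a subcomplex, and $f\colon P\to\R^4$ a generic map. Suppose that finitely many PL loops lie in $\gamma_{n+1}\pi_1(\R^4\setminus f(C))$. Then $f$ can be changed to a generic map $\bar f$ by finitely many finger moves, so that:
\begin{enumerate}
\item each move misses the loops, and is made between triangles of $C$ which have a color in common;
\item the loops are null-homotopic in $\R^4\setminus\bar f(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G=\pi_1(\R^4\setminus f(C))$. For each color $i$, let $N_i$ be the subgroup generated by all meridians of all triangles $t$ of $C$ with $i\in c(t)$. The $N_i$ are normal, and $G=N_1\cdots N_n$ by \ref{generic-subsec}. Commutators of normal subgroups distribute over products, so $\gamma_{n+1}G$ is the product of the subgroups
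\[
[\cdots[[N_{i_0},N_{i_1}],N_{i_2}],\dots,N_{i_n}].
\]
In each of these, two of the $n+1$ indices are equal, say $i_a=i_b=i$ with $a<b$. The part of the commutator which precedes $N_{i_b}$ lies in $N_i$, by normality. So the whole commutator lies in the normal subgroup $[N_i,N_i]$. Therefore
\[
\gamma_{n+1}G\subset[N_1,N_1]\cdots[N_n,N_n].
\]

The right side is normally generated by commutators $[x,y]$, where $x$ and $y$ are meridians of triangles with a common color. The given loops lie in the normal closure of finitely many such commutators. Perform the corresponding finger moves one after another, along arcs which miss the loops. By \ref{finger-subsec} these commutators, and hence the loops, become trivial.
\end{proof}

\section{Towers of colored complexes}\label{sec:towers}

The following theorem takes the place of the Whitney trick. The length of the tower depends only on the number of colors, and not on the complexes.

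\begin{thm}\label{tower-thm}
Let
\[
P_0\xleftarrow{\ q_1\ }P_1\xleftarrow{\ q_2\ }\cdots\xleftarrow{\ q_N\ }P_N
\]
be $\Lambda^2$--trivial morphisms of complexes colored with $n$ colors, where $N=(n-1)\,r(n)$. If $P_0$ admits an algebraically separating map to $\R^4$, then $P_N$ admits a separating PL map to $\R^4$.
\end{thm}

By the example of \cite{AMSW}, the complex $P_0$ itself need not admit a separating map. We will clear the color sets one at a time, using $n-1$ morphisms for each.

\subsection{Clearing one color set}

\begin{prop}\label{clear-prop}
Let $q_j\colon P_j\to P_{j-1}$, for $1\leq j\leq n-1$, be $\Lambda^2$--trivial morphisms. Let $f_0\colon P_0\to\R^4$ be algebraically separating, and let $I$ be a color set. Then there is an algebraically separating map $h\colon P_{n-1}\to\R^4$ which clears $I$, and also clears every color set that $f_0$ clears.
\end{prop}

\begin{proof}
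By Lemma~\ref{stable-lem}, applied to the identity morphism, we may assume that $f_0$ is generic. Call a triangle $s$ an \emph{$I$--triangle} if $c(s)=I$. Let $C_j\subset P_j$ be the subcomplex of simplices which have no color in $I$. These are exactly the simplices that are distant from a simplex with color set $I$.

We have $q_j(C_j)\subset C_{j-1}$. Since $H^3(P_{j-1},C_{j-1})=0$, the restriction $H^2(P_{j-1})\to H^2(C_{j-1})$ is onto, and so is its exterior square. It follows that $q_j\colon C_j\to C_{j-1}$ is $\Lambda^2$--trivial.

\smallskip
\emph{Step 1: Climbing the tower.} We construct generic maps $f_j\colon P_j\to\R^4$, for $0\leq j\leq n-1$, such that:
\begin{enumerate}
\item[(a)] $f_j$ is algebraically separating and clears every color set that $f_0$ clears;
\item[(b)] for each $I$--triangle $s$ of $P_j$, the loop $f_j|\partial s$ lies in the subgroup $\gamma_{j+2}\pi_1(\R^4\setminus f_j(C_j))$.
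\end{enumerate}
Note that (a) implies that the loops in (b) miss $f_j(C_j)$.

For $j=0$ only (b) needs proof. The loop $f_0|\partial s$ is homologous in $\R^4\setminus f_0(C_0)$ to a signed sum of meridians, one for each point of $f_0(s)\cap f_0(C_0)$. The meridians of a triangle $t$ of $C_0$ are all homologous, and their total coefficient is $\pm f_0(s)\cdot f_0(t)=0$. So the loop is null-homologous, that is, it lies in $\gamma_2$.

Suppose that $f_{j-1}$ has been constructed. For each $I$--triangle $s$ of $P_j$ consider the loop $\ell_s=f_{j-1}q_j|\partial s$. We claim that
\[
\ell_s\in\gamma_{j+1}\pi_1(\R^4\setminus f_{j-1}(C_{j-1})).
\]
If $q_j(s)$ is a triangle, it is an $I$--triangle and the claim is (b). Otherwise $q_j(s)$ is an edge or a vertex with color set $I$. Its image misses $f_{j-1}(C_{j-1})$ by (a), so $\ell_s$ is null-homotopic in the complement.

Now let $f_j$ be a sufficiently close generic approximation to $f_{j-1}\circ q_j$. Then (a) holds by Lemma~\ref{stable-lem}. By Lemma~\ref{descent-lem}, each $\ell_s$ lies in $\gamma_{j+2}\pi_1(\R^4\setminus f_j(C_j))$. The loops $\ell_s$ have positive distance from $f_{j-1}(C_{j-1})$, so for a close enough approximation the linear homotopy from $\ell_s$ to $f_j|\partial s$ misses $f_j(C_j)$. This proves (b).

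\smallskip
\emph{Step 2: Finger moves.} Write $P$, $C$, $f$ for $P_{n-1}$, $C_{n-1}$, $f_{n-1}$. By (b), the boundary loops of the $I$--triangles lie in $\gamma_{n+1}\pi_1(\R^4\setminus f(C))$. Lemma~\ref{finger-lem} gives a map $\bar f\colon P\to\R^4$ such that these loops are null-homotopic in $\R^4\setminus\bar f(C)$. The map $\bar f$ agrees with $f$ on the 1--skeleton and near all the old double points, and each new double point is between triangles which are not distant. So $\bar f$ still satisfies (a).

\smallskip
\emph{Step 3: Replacing the $I$--triangles.} Define $h$ on each $I$--triangle $s$ to be a null-homotopy of $\bar f|\partial s$ in $\R^4\setminus\bar f(C)$, and put $h=\bar f$ on all other simplices. In particular $h=\bar f$ on $C$.

Let $s,t$ be distant simplices. If one of them is an $I$--triangle, then the other lies in $C$, and $h(s)\cap h(t)=\emptyset$. If neither is an $I$--triangle, then $h$ agrees with $\bar f$ on both. Hence $h$ satisfies (a). Moreover $h$ clears $I$. For $I$--triangles this has just been checked, and for edges and vertices it is part of being algebraically separating.
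\end{proof}

\subsection{Clearing all color sets}

\begin{proof}[Proof of Theorem~\ref{tower-thm}]
List the color sets as $I_1,\dots,I_{r(n)}$. Applying Proposition~\ref{clear-prop} $k$ times gives an algebraically separating map $P_{k(n-1)}\to\R^4$ which clears $I_1,\dots,I_k$. For $k=r(n)$ this is a separating map on $P_N$, and any close PL approximation to it is also separating.
\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{sec:main-proof}

It remains to extract from $X$ a tower as in Theorem~\ref{tower-thm}, together with an algebraically separating map on its first term. Let $X$ be as in Theorem~\ref{main-thm}, put $A=\cH^2(X)$, and fix $\eps>0$.

\subsection{Colored nerves}\label{nerves-subsec}
Since $\dim X\leq2$, there are finite open covers $\cU_0,\cU_1,\dots$ of $X$, each refining the previous one and with mesh tending to zero, whose nerves $K_i$ have dimension at most $2$. We may assume that the members $U_1,\dots,U_n$ of $\cU_0$ have diameter less than $\eps$. Choosing for each member of $\cU_i$ a member of $\cU_{i-1}$ which contains it gives simplicial maps $K_i\to K_{i-1}$. The covers $\cU_i$ are cofinal among the open covers of $X$, so
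\[
A=\varinjlim H^2(K_i).
\]

Give a vertex of $K_i$ the color $j$ if its image in $K_0$ is $U_j$. Then the maps $K_i\to K_{i-1}$ are morphisms of colored complexes, and a member of $\cU_i$ with color $j$ is contained in $U_j$.

\subsection{An algebraic lemma}

\begin{lem}\label{algebra-lem}
Let $A$ be an abelian group with $\Lambda^2A=0$, and suppose that $A=A_1+\dots+A_n$ for subgroups $A_j$. Then $A\otimes A$ is generated by the images of the groups $A_j\otimes A_j$.
\end{lem}

\begin{proof}
Let $D$ be the quotient of $A\otimes A$ by the sum of these images. It suffices to show that $D$ vanishes after localizing at each prime $p$. So we may assume that $A$ and the $A_j$ are $\Z_{(p)}$--modules. Let $T$ be the torsion submodule of $A$.

Exterior powers commute with change of scalars, so the vector spaces $A/pA$ and $A\otimes\Q$ have dimension at most one. Hence some $A_j$ maps onto $A/pA$, which gives $D=pD$. Also $A/T$ is isomorphic to $0$, $\Z_{(p)}$ or $\Q$. In each case its submodules are totally ordered by inclusion, so some $A_k$ maps onto $A/T$. Then $A_k\otimes A_k$ maps onto $(A/T)\otimes(A/T)$, and therefore $D$ is a quotient of $(T\otimes A)\oplus(A\otimes T)$.

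We claim that $T\otimes A$ is annihilated by a power of $p$. If $A/T\cong\Z_{(p)}$, then $A\cong T\oplus\Z_{(p)}$. In this case $T$ is a direct summand of $\Lambda^2A$, so $T=0$. Otherwise $A/T$ is divisible, so $A/pA$ is generated by the class of some $a\in T$. The quotient $A/\langle a\rangle$ is then $p$--divisible, and $T\otimes(A/\langle a\rangle)=0$. Thus $T\otimes A$ is a quotient of $T\otimes\langle a\rangle$, which is annihilated by the order of $a$. This proves the claim.

So $p^mD=0$ for some $m$. Together with $D=pD$ this gives $D=0$.
\end{proof}

\subsection{Cancelling the intersection numbers}
The next lemma is van Kampen's argument, carried out in the direct limit.

\begin{lem}\label{vk-lem}
Some $K_i$ admits an algebraically separating map to $\R^4$.
\end{lem}

\begin{proof}
Regard the elements of $C^2(K_i)\otimes C^2(K_i)$ as functions on ordered pairs of triangles, and write $w^T$ for the transpose of such a function $w$. Choose a generic map $f\colon K_0\to\R^4$. Put $v(s,t)=f(s)\cdot f(t)$ if $s,t$ are distant triangles, and $v(s,t)=0$ otherwise. Since $v$ is symmetric and vanishes on the diagonal, $v=w+w^T$ for some $w$.

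Let $A_j\subset A$ be generated by the classes of the cochains $t^*$, where $t$ runs over the triangles with $j\in c(t)$ in all the $K_i$. Then $A=A_1+\dots+A_n$. The pullback of $t^*$ under a morphism is a signed sum of duals of triangles having the same color set as $t$. Apply Lemma~\ref{algebra-lem} to the class of $w$ in $A\otimes A$. As tensor products commute with direct limits, there is an index $i$, with projection $q\colon K_i\to K_0$, such that
\[
[q^*w]=[u]\in H^2(K_i)\otimes H^2(K_i),
\]
where $u$ is an integer combination of tensors $s^*\otimes t^*$ in which $s$ and $t$ have a common color. In particular $u$ and $u^T$ vanish on distant pairs.

Because $H^2(K_i)=C^2/\delta C^1$, the difference $q^*w-u$ lies in $\delta C^1\otimes C^2+C^2\otimes\delta C^1$. Adding the transpose, we see that on distant pairs $q^*v$ agrees with an integer combination of the functions
\[
b_{e,t}=\delta e^*\otimes t^*+t^*\otimes\delta e^*,
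\]
where $e$ is an edge and $t$ is a triangle of $K_i$. If $e$ and $t$ are not distant, then no triangle containing $e$ is distant from $t$, so $b_{e,t}$ vanishes on distant pairs. Such terms can be dropped.

Let $g\colon K_i\to\R^4$ be a close generic approximation to $f\circ q$. As in the proof of Lemma~\ref{stable-lem}, its intersection numbers on distant triangles are given by $q^*v$. Suppose that $e$ and $t$ are distant. Take a small 2--sphere which links $g(e)$, that is, the boundary of a small normal 3--ball at a general point of $g(e)$. It meets $g(K_i)$ in one point on each triangle $s$ containing $e$, and the signs of these points are the incidence numbers $\delta e^*(s)$, up to a common sign. Replace $g(t)$ by its connected sum with this sphere, along a thin tube which misses the rest of the image. The new map is generic, and its intersection numbers on distant pairs have changed by $\pm b_{e,t}$. Either sign can be obtained by the choice of orientation of the sphere.

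Finitely many such moves make all the intersection numbers of distant triangles zero. The resulting map is generic, so distant simplices whose dimensions add up to at most $3$ have disjoint images.
\end{proof}

\subsection{The $\eps$--map}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Exterior squares commute with direct limits, so
\[
\varinjlim\Lambda^2H^2(K_i)=\Lambda^2A=0.
\]
Each $\Lambda^2H^2(K_i)$ is finitely generated. Hence for every $i$ there is an $i'>i$ such that $K_{i'}\to K_i$ is $\Lambda^2$--trivial. Starting from the index given by Lemma~\ref{vk-lem}, we can therefore choose a tower of nerves which satisfies the hypotheses of Theorem~\ref{tower-thm}. That theorem provides an index $k$ and a separating map $h\colon K_k\to\R^4$.

Let $\kappa\colon X\to K_k$ be the map defined by a partition of unity subordinate to $\cU_k$. For each $x\in X$, the point $\kappa(x)$ lies in the simplex $s_x$ spanned by the members of $\cU_k$ which contain $x$. Suppose that $h\kappa(x)=h\kappa(y)$. Then $h(s_x)$ meets $h(s_y)$, so $s_x$ and $s_y$ have a common color $j$. By \ref{nerves-subsec}, both $x$ and $y$ lie in $U_j$. Thus every point inverse of $h\circ\kappa$ has diameter at most $\max_j\operatorname{diam}U_j<\eps$.
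\end{proof}

\section{Proofs of Corollaries~\ref{cor:AR} and~\ref{cor:curves}}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:AR}]
An absolute retract is contractible. Contractible and cell-like compacta have the shape of a point, so their second \v{C}ech cohomology vanishes and Theorem~\ref{main-thm} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
The product $Y\times Z$ has dimension at most $2$. Both factors are inverse limits of finite graphs. The K\"unneth formula for graphs and the continuity of \v{C}ech cohomology give
\[
\cH^2(Y\times Z)\cong\cH^1(Y)\otimes\cH^1(Z)=0,
\]
and Theorem~\ref{main-thm} applies.
\end{proof}

\section{Proof of Proposition~\ref{prop:example}}\label{sec:example}

The example is the square of an acyclic curve of the kind introduced by Case and Chamberlin \cite{CC}. The bonding maps are chosen so that homology with suitable twisted coefficients survives, although ordinary homology does not.

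\subsection{An acyclic curve}
Choose $r\geq2$ with $(r-1)^2>m$. The matrices
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
generate a free subgroup of rank two in $SL_2(\Z)$. Let $F_0$ be a subgroup of it of rank $r$, acting on $V=\Q^2$. Every element of $F_0$ is congruent to the identity modulo $2$.

A nonabelian subgroup $H\subset F_0$ is not solvable, so it preserves no line in $V$, and its coinvariants $V_H$ are zero. In particular $H_0(F_0;V)=0$, and an Euler characteristic count gives $\dim H_1(F_0;V)=2(r-1)$.

Suppose that a finitely generated nonabelian subgroup $F_j\subset F_0$ has been chosen, and let $N=[F_j,F_j]$. Then $N$ is nonabelian, so the last term of the exact sequence
\[
H_1(N;V)\longrightarrow H_1(F_j;V)\longrightarrow H_1(F_j/N;V_N)
\]
vanishes. The middle term has finite dimension, and homology commutes with directed unions. So there is a finitely generated nonabelian subgroup $F_{j+1}\subset N$ such that $H_1(F_{j+1};V)\to H_1(F_j;V)$ is onto.

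Realize the inclusions $F_{j+1}\subset F_j$ by maps $R_{j+1}\to R_j$ of finite wedges of circles. These induce zero on $H^1$, so $Y=\varprojlim R_j$ is an acyclic curve. Put
\[
B_j=R_j\times R_j,\qquad X=Y\times Y=\varprojlim B_j,
\]
with projections $\pi_j\colon X\to B_j$. Then $X$ is acyclic and has dimension at most $2$.

Let $W=V\otimes V$, regarded as a local system on $B_0$ and, by pullback, on each $B_j$. By the K\"unneth formula, $H_2(B_j;W)\cong H_1(F_j;V)\otimes H_1(F_j;V)$. Hence for every $j$,
\begin{equation}\label{onto-eq}
H_2(B_j;W)\longrightarrow H_2(B_0;W)\cong\Q^{4(r-1)^2}\quad\text{is onto.}
\end{equation}

\subsection{Approximating polyhedra}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Embed $B_0$ in a Euclidean space as a retract of its open $\eta$--neighborhood, for some $\eta>0$. Choose $\eps$ so that points of $X$ at distance less than $\eps$ have images under $\pi_0$ at distance less than $\eta$.

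Let $g\colon X\to Q$ be an $\eps$--map to a complex. Cover $g(X)$ by finitely many open sets $O_a\subset Q$ whose preimages are nonempty and have diameter less than $\eps$. Choose points $x_a\in g^{-1}(O_a)$ and a partition of unity $\{\phi_a\}$ on $\bigcup O_a$ subordinate to the $O_a$. The map $\sum_a\phi_a\,\pi_0(x_a)$ takes $g(x)$ to a point within $\eta$ of $\pi_0(x)$. Restrict it to a small compact polyhedral neighborhood $Q'$ of $g(X)$ in $Q$ and compose with the retraction. This gives a map $h\colon Q'\to B_0$ with $h\circ g\simeq\pi_0$.

Maps and homotopies from $X$ into a polyhedron factor, up to homotopy, through some $B_j$. So for large $j$ the projection $B_j\to B_0$ factors up to homotopy through $h$. By \eqref{onto-eq},
\[
\dim_\Q H_2(Q';h^*W)\geq4(r-1)^2 .
\]

On the other hand, $W$ contains the invariant lattice $\Z^2\otimes\Z^2$, whose reduction modulo $2$ is a trivial local system of rank $4$. As $\dim Q'\leq 2$, the group $H_2(Q';h^*W)$ is the rational kernel of the integer boundary matrix defined by this lattice. The nullity of an integer matrix does not decrease on reduction modulo $2$. Therefore
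\[
\dim_\Q H_2(Q';h^*W)\leq4\dim H_2(Q';\F_2)\leq4\dim H_2(Q;\F_2),
\]
where the last step uses $H_3(Q,Q';\F_2)=0$. Finally $H^2(Q;\Z)\otimes\F_2\cong H^2(Q;\F_2)$, again because $\dim Q\leq2$. So $H^2(Q;\Z)$ needs at least $(r-1)^2>m$ generators. In particular $X$ admits no $\eps$--map to a graph, and so its dimension is exactly $2$.
\end{proof}

\end{document}
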